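# Classification of Moerdijk's Hopf algebras of trees, and a cocycle criterion for cofreeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moerdijk showed that the Connes–Kreimer coproduct belongs to a family of coproducts $\Delta_{q_1,q_2}$, defined over every Hopf operad. We determine which of them are new. In characteristic zero, the graded Hopf algebras of rooted trees in this family are completely classified by the multiplicative order of $q_1/q_2$. Over every connected Hopf operad with a binary operation, the twisted algebra is isomorphic to the untwisted one exactly when this order is infinite. We also prove, over any field, that a connected graded Hopf algebra of finite type over such an operad is cofree if and only if Hochschild 1-cocycles generate it.

## 1. Results

Let $k$ be a field. Call a Hopf operad $P$ *connected* if $P(0)=k\cdot1$, $P(1)=k\cdot\mathrm{id}$, and every $P(n)$ is finite-dimensional. The unital commutative, associative, Poisson and magmatic operads are examples. All graded spaces below are finite-dimensional in each degree.

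Fix $r\ge1$. Let $H(P)$ be the initial $P$-algebra with $r$ linear endomorphisms $\lambda_1,\dots,\lambda_r$, each of degree one. For $P=\mathrm{Com}$ this is the algebra of rooted forests with $r$ vertex colours. Given degree-preserving linear maps $\sigma_1,\sigma_2$, there is a unique $P$-algebra map $\Delta$ such that every $\lambda=\lambda_j$ satisfies
$$\Delta\lambda=(\sigma_1\otimes\lambda+\lambda\otimes\sigma_2)\Delta. \tag{1}$$

Moerdijk [M, Theorem 3.4] proves that this defines a Hopf $P$-algebra $H_\sigma(P)$ whenever the $\sigma_i$ are counital coalgebra maps. His proof, written for $r=1$, works for every $r$. The choice $\sigma_i=q_i^{\deg}$, with $q_i\in k$ and $0^0=1$, gives $H_{q_1,q_2}(P)$. The Connes–Kreimer algebra [CK] is $H_{1,0}(\mathrm{Com})$. Put
$$\ell(q_1,q_2)=\min\{n\ge1:q_1^n=q_2^n\}\in\{1,2,\dots,\infty\}.$$

**Theorem A (classification).** *Let $\operatorname{char}k=0$. Then $H_{q_1,q_2}(\mathrm{Com})$ and $H_{q_1',q_2'}(\mathrm{Com})$ are isomorphic as graded Hopf algebras if and only if $\ell(q_1,q_2)=\ell(q_1',q_2')$.*

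Now let $A$ be any connected graded Hopf $P$-algebra, with graded coalgebra endomorphisms $\sigma=(\sigma_1,\sigma_2)$.

- A *$\sigma$-cocycle* is a homogeneous map $\lambda:A\to A$ of positive degree satisfying (1).
- A family of cocycles *generates* $A$ if it preserves no proper $P$-subalgebra.
- The pair $\sigma$ is *non-resonant* if $\sigma_1^{\otimes m}-\sigma_2^{\otimes m}$ is invertible on $\operatorname{Prim}(A)^{\otimes m}$ for all $m\ge1$. This holds for $(q_1^{\deg},q_2^{\deg})$ when $\ell=\infty$.
- *Cofree* means cofree as a conilpotent coalgebra.

**Theorem B (all operads).** *Let $P$ be connected with $P(2)\ne0$.*

1. *Over any field, if $\sigma$ is non-resonant, then $H_\sigma(P)\cong H_{1,0}(P)$ as graded Hopf $P$-algebras, and both are cofree.*
2. *If $\operatorname{char}k=0$ and $\ell=\ell(q_1,q_2)<\infty$, then the Hochschild group $H^2(k,H_{q_1,q_2}(P))$ is nonzero. Hence $H_{q_1,q_2}(P)\not\cong H_{1,0}(P)$, even as ungraded coalgebras. If $\ell\ge4$ or $r\ge2$, the lowest degree of this group is exactly $\ell+1$.*

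**Theorem C (cofreeness criterion).** *Let $P$ be connected and let $A$ be a connected graded Hopf $P$-algebra over any field. Then $A$ is cofree if and only if it is generated by $(\mathrm{id},u\varepsilon)$-cocycles. If $P(2)\neq0$, the same holds with any non-resonant pair in place of $(\mathrm{id},u\varepsilon)$.*

### Previous results and credits

These attributions are from memory.

Van der Laan [L] and van der Laan–Moerdijk [LM] gave explicit formulas for the twisted coproducts and their dual Lie algebras. Foissy [F1, F2] proved cofreeness of the untwisted commutative and planar algebras. Chapoton [C] gave another proof of the equivalent statement that free pre-Lie algebras are free Lie algebras.

The strongest comparison result I know is in [F2]: the *planar* two-parameter algebra is isomorphic to the untwisted one for generic parameters. As I recall it, the hypothesis is that their ratio is not an algebraic integer. I know of no earlier determination of the exceptional parameters, classification at those parameters, or criterion as general as Theorem C.

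The proofs use three classical ideas: Fox derivations, Lang's map $g\mapsto g\sigma(g)^{-1}$, and the slice for twisted conjugation. Replacing an antipode by division follows Pérez-Izquierdo's treatment of nonassociative bialgebras.

## 2. The dual setting

Let $U$ be the graded dual of $A$, an associative algebra with augmentation $\varepsilon$. Put $I=U_{>0}$ and $R_n=P(n)^*$. The operations of $A$ dualize to algebra maps
$$\delta_n:U\to R_n\otimes U^{\otimes n}.$$
Connectedness of $P$ gives
$$p(1,\dots,x,\dots,1)=\varepsilon(p)x \qquad (p\in P(n),\ x\in A). \tag{2}$$

The *decomposables* of $A$ are spanned by the elements $p(x_1,\dots,x_n)$ with $n\ge2$ and $x_i\in A_{>0}$. Let $\mathfrak g\subset I$ be their annihilator. By (2), $x\in\mathfrak g$ exactly when
$$\delta_nx=1_{R_n}\otimes\sum_{j=1}^n 1^{\otimes(j-1)}\otimes x\otimes1^{\otimes(n-j)}\quad\text{for all }n.$$
Thus $\mathfrak g$ is a Lie subalgebra of $U$.

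We keep the names $\sigma_i$ for their transposes. The transpose of a $\sigma$-cocycle is a *$\sigma$-derivation* of negative degree:
$$D(xy)=\sigma_1(x)D(y)+D(x)\sigma_2(y).$$
Consequently
$$D[x,y]=x\cdot Dy-y\cdot Dx,\qquad\text{where } x\cdot m:=\sigma_1(x)m-m\sigma_2(x). \tag{3}$$
For $\sigma=(\mathrm{id},u\varepsilon)$ we call $D$ a *Fox derivation*.

**Lemma 1.** *For cocycles $\lambda_i$ with transposes $D_i$, the following are equivalent:*

1. *They generate $A$.*
2. *$A$ is spanned by $1$ and the elements $p(\lambda_{i_1}a_1,\dots,\lambda_{i_n}a_n)$.*
3. *The $D_i$ are jointly injective on $\mathfrak g$.*

*The implication 3 ⇒ 2 also holds when both statements are restricted to degrees at most $N$.*

*Proof.* The span in 2 is a subalgebra preserved by all $\lambda_i$, so 1 implies 2. By duality, 3 says that $A_{>0}=\sum_i\lambda_i(A)+\text{decomposables}$. This equality follows from 2, and it implies both 1 and 2 by induction on degree. ∎

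By initiality (Lambek's lemma), the $\lambda_j$ identify $H(P)$ with the free $P$-algebra on $r$ shifted copies of $H(P)$. Therefore, for $A=H_\sigma(P)$,
$$(D_1,\dots,D_r):\mathfrak g_n\longrightarrow U_{n-1}^{\oplus r}\quad\text{is bijective for all }n\ge1. \tag{4}$$

**Lemma 2.** *If $H_\sigma(P)$ is generated by $r$ cocycles $\mu_j$ of degree one for the pair $(q_1^{\deg},q_2^{\deg})$, then $H_\sigma(P)\cong H_{q_1,q_2}(P)$.*

*Proof.* Initiality gives a graded $P$-algebra map $\varphi:H_{q_1,q_2}(P)\to H_\sigma(P)$ with $\varphi\lambda_j=\mu_j\varphi$. Both $\Delta\varphi$ and $(\varphi\otimes\varphi)\Delta$ intertwine $\lambda_j$ with $q_1^{\deg}\otimes\mu_j+\mu_j\otimes q_2^{\deg}$, so they agree. The map $\varphi$ is onto because the $\mu_j$ generate. Its source and target have the same graded dimensions. ∎

Let $V$ be a graded complement of $I^2$ in $I$. Say that $U$ is *free through degree $N$* if $T(V)\to U$ is bijective in degrees at most $N$. This is equivalent to the vanishing of $\operatorname{Tor}_2^U(k,k)$ in those degrees. That Tor group is the graded dual of $H^2(k,A)$. The coalgebra $A$ is cofree exactly when $U$ is free.

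## 3. Cocycles force cofreeness

**Proposition 3.** *Suppose that Fox derivations $\partial_i$ of negative degrees are defined on $U_{\le N}$ and are jointly injective on $\mathfrak g_{\le N}$. Then $U$ is free through degree $N$.*

*Proof.* We may assume that $N$ and the family are finite. We ignore degrees above $N$, which do not affect Tor in degrees at most $N$.

Let $F=\bigoplus_iUf_i$ be the free module with $\deg f_i=-\deg\partial_i>0$. Put $\partial x=\sum_i(\partial_ix)f_i$, so that $\partial(xy)=x\,\partial y+\varepsilon(y)\partial x$. Define
$$W_n=R_n\otimes F^{\otimes n},\qquad \Phi_n=(1\otimes\partial^{\otimes n})\delta_n:U\to W_n,\qquad I_n=\bigcap_{j=0}^n\ker\Phi_j.$$
Here $\Phi_0=\varepsilon$ and $I_0=I$. By Lemma 1, $I_N=0$. Let $U$ act on $W_n$ through $\delta_n$.

*Step 1: for $n\ge1$, the module $W_n$ is free and lies in positive degrees.* It is a sum of positively shifted copies of $R_n\otimes U^{\otimes n}$. Consider the $U$-linear map
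$$U\otimes\bigl(R_n\otimes1\otimes U^{\otimes(n-1)}\bigr)\to R_n\otimes U^{\otimes n},\qquad x\otimes w\mapsto\delta_n(x)w.$$
By (2), it is unitriangular with respect to the total degree of the last $n-1$ factors. Hence it is bijective.

*Step 2: each $I_n$ is a left ideal, and $I_{n-1}/I_n$ embeds in $W_n$.* Let $y\in I_{n-1}$. Expand $\Phi_n(xy)$ using the Fox rule in each tensor factor. The terms are indexed by the set $S$ of positions in which $\partial$ falls on $\delta_ny$. In the other positions $\varepsilon$ falls on $\delta_ny$.

Applying $\partial$ in the positions $S$ and $\varepsilon$ elsewhere to $\delta_ny$ gives the image of $\Phi_{|S|}(y)$ under the map $R_{|S|}\to R_n$ dual to insertion of units. This vanishes if $|S|<n$. Thus
$$\Phi_n(xy)=\delta_n(x)\Phi_n(y),$$
and the claim follows by induction on $n$.

*Step 3: induction on degree.* Let $m\le N$, and suppose $\operatorname{Tor}_2(k,k)$ vanishes below degree $m$. For every module $Q$ lying in positive degrees, filtering by degree gives $\operatorname{Tor}_2(k,Q)_m=0$. Hence every graded submodule $M\subset W_n$ satisfies
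$$\operatorname{Tor}_1(k,M)_m\cong\operatorname{Tor}_2(k,W_n/M)_m=0.$$
Step 2 now gives $\operatorname{Tor}_2(k,k)_m\cong\operatorname{Tor}_1(k,I)_m=0$. ∎

## 4. Removing a non-resonant twist

**Proposition 4.** *Assume $P(2)\ne0$, and that the non-resonance condition holds in degrees below $N$, where $N\le\infty$. There is a graded linear automorphism $T$ of $U_{<N}$ with the following property. Every $\sigma$-derivation $D$ of negative degree determines a Fox derivation $\partial$ on $U_{\le N}$, of the same degree, with $\partial=TD$ on $\mathfrak g_{\le N}$.*

*Proof.* Put $R=R_2$ and $B=R\otimes U$, which contains $U$. Extend the $\sigma_i$ to $B$ by the identity on $R$. View $\delta=\delta_2$ as a map $U\to U\otimes B$. By (2),
$$\delta x-x\otimes1-1\otimes x\in I\otimes(R\otimes I)\qquad(x\in I). \tag{5}$$

*Step 1: division.* The endomorphism $\gamma(x\otimes y)=\delta(x)(1\otimes y)$ of $U\otimes B$ is unitriangular by (5), hence invertible. Write
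$$\theta(x)=\gamma^{-1}(x\otimes1)=\sum x_1\otimes x_2.$$
This is an algebra map $U\to U\otimes B^{\mathrm{op}}$, because
$$\gamma\Bigl(\sum x_1y_1\otimes y_2x_2\Bigr)=\sum\delta(x_1)(y\otimes1)(1\otimes x_2)=xy\otimes1.$$
Applying $\varepsilon\otimes\mathrm{id}$ to $\gamma\theta(x)=x\otimes1$ gives $\sum x_1x_2=\varepsilon(x)$.

For $x\in I$, equation (5) gives $\theta(x)\equiv x\otimes1-1\otimes x$ modulo terms of total $I$-adic order at least two. Equality holds for $x\in\mathfrak g$.

*Step 2: a left module.* Make $B$ a left $U$-module, and define $\partial_0:U\to B$, by
$$x*n=\sum\sigma_1(x_1)\,n\,\sigma_2(x_2),\qquad \partial_0x=\sum D(x_1)\sigma_2(x_2).$$
Step 1 gives $\partial_0(xy)=x*\partial_0y+\varepsilon(y)\partial_0x$, and $\partial_0=D$ on $\mathfrak g$.

*Step 3: the Lang map.* We claim that the $U$-linear map
$$\Lambda:U\otimes R\to B,\qquad x\otimes s\mapsto x*s,$$
is bijective below degree $N$.

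Pass to $G=\operatorname{gr}_IU$. An element $v\in I/I^2$ acts on $R\otimes G$ only through the second factor, by
$$v*n=\sigma_1(v)n-n\sigma_2(v). \tag{6}$$
So $\operatorname{gr}\Lambda$ is the tensor product of $\mathrm{id}_R$ with the map $\Lambda_0:G\to G$, $x\mapsto x*1$.

Let $\mathfrak l\subset G$ be the Lie subalgebra generated by $I/I^2$. Formula (6) holds for all $v\in\mathfrak l$, since both sides define Lie representations.

The space $I/I^2$ is dual to $\operatorname{Prim}(A)$. Non-resonance therefore makes $\sigma_1-\sigma_2$ injective, hence bijective, on the free Lie algebra on $I/I^2$ in degrees below $N$. It is thus surjective on $\mathfrak l$ in these degrees.

Let $G_{[j]}$ be the span of products of at most $j$ elements of $\mathfrak l$. For $v\in\mathfrak l$ and $n\in G_{[j]}$,
$$v*n\equiv(\sigma_1v-\sigma_2v)\,n\pmod{G_{[j]}}.$$
Induction on $j$ shows that $\Lambda_0$ is onto below degree $N$. By finite dimensionality it is bijective there, and so is $\Lambda$.

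*Step 4.* Choose a linear map $\rho:R\to k$ with $\rho(1)=1$, and put
$$\partial=(\mathrm{id}\otimes\rho)\Lambda^{-1}\partial_0,\qquad T=(\mathrm{id}\otimes\rho)\Lambda^{-1}|_U.$$
Then $\partial$ is a Fox derivation, equal to $TD$ on $\mathfrak g$. The map $T$ is bijective because $\operatorname{gr}T=\Lambda_0^{-1}$. ∎

**Proof of Theorem C.** Lemma 1 and Propositions 3 and 4 show that generation implies cofreeness.

Conversely, let $U$ be free. The Fox derivatives defined by $x=\varepsilon(x)+\sum_v(\partial_vx)v$, with $v$ running over the free generators, are jointly injective on $I$. This settles the untwisted case.

A $\sigma$-derivation can be prescribed arbitrarily on the generators. In Proposition 4, $\partial v$ equals $TDv$ plus terms that depend only on $D$ in lower degrees. We can therefore choose $D$ recursively to produce any given Fox derivative. The resulting $\sigma$-derivations are jointly injective on $\mathfrak g$. ∎

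**Proof of Theorem B(1).** By (4) and Proposition 4, $H_\sigma(P)$ is generated by $r$ untwisted cocycles of degree one. Apply Lemma 2 and Theorem C. ∎

Taking $N=\ell$ in Propositions 3 and 4 also gives:
$$\text{the dual of }H_{q_1,q_2}(P)\text{ is free through degree }\ell. \tag{7}$$

## 5. Roots of unity force relations

From now on $\operatorname{char}k=0$, $A=H_{q_1,q_2}(P)$, and $\ell<\infty$.

Choose a set $Y\subset\mathfrak g$ as follows, using (4).

- If $r\ge2$, let $Y=\{x_1,\dots,x_r\}$, where $D_jx_i=\delta_{ij}$.
- If $r=1$, let $Y=\{a,b\}$, where $Da=1$ and $Db=a$. These have degrees 1 and 2.

The set $Y$ is independent modulo $I^2$. For $r=1$ this holds because $b\in\mathfrak g$ and $a^2\notin\mathfrak g$.

If $q_1=q_2=0$, then $\mathfrak g$ is abelian by (3) and (4), and Theorem B(2) follows at once. Otherwise both parameters are nonzero. Composing the $D_j$ with $q_1^{-\deg}$ and applying Lemma 2 reduces us to $(q_1,q_2)=(1,q)$, with $q$ of order $\ell$. Thus
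$$x\cdot m=xm-q^{|x|}mx.$$

Let $L_n$ be the dimension in degree $n$ of the free Lie algebra on $Y$. It equals the number of aperiodic necklaces of weight $n$ on $Y$. Define
$$S_n=\Bigl\{(z_y)\in\bigoplus_{y\in Y}\mathfrak g_{n+1-|y|}:\sum_y[y,z_y]=0\Bigr\},$$
$$C_n=\Bigl\{(m_y)\in\bigoplus_{y\in Y}U_{n-|y|}:\sum_yy\cdot m_y=0\Bigr\}.$$
When $r=1$ we assume $n\ge2$.

**Lemma 5.** *If $\ell\mid n$, then $S_n\cong C_n^{\oplus r}$.*

*Proof.* Every $z\in\mathfrak g_n$ satisfies $z\cdot1=0$. For $r\ge2$, formula (3) therefore gives
$$D_j\sum_i[x_i,z_i]=\sum_ix_i\cdot D_jz_i,$$
and (4) finishes the proof.

For $r=1$ and $z'\in\mathfrak g_{n-1}$, we also have $z'\cdot a=-q^{-1}a\cdot z'$. Hence
$$D([a,z]+[b,z'])=a\cdot(Dz+q^{-1}z')+b\cdot Dz'. \tag{8}$$
The map $(z,z')\mapsto(Dz+q^{-1}z',Dz')$ is bijective by (4). ∎

**Lemma 6.**

1. *If $U$ is free through degree $n$, then $\dim C_n=\sum_{d:\ \ell\mid d\mid n}L_d$.*
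2. *If $U$ is free through degree $n+1$, then $\dim S_n=\sum_{y\in Y}L_{n+1-|y|}-L_{n+1}$.*

*Proof.* In a free algebra whose generators include $Y$, consider an equation
$$\sum_{y\in Y}(ym_y-c_ym_yy)=0,\qquad c_y\in k.$$
We claim that every $m_y$ lies in $k\langle Y\rangle$. Otherwise, among the words occurring in the $m_y$ that contain another generator, choose one with the longest initial segment in $Y$. Left multiplication by $y$ lengthens this segment, and right multiplication does not. The resulting word cannot cancel, which proves the claim.

For 1, identify $(m_y)$ with $\sum_yym_y\in k\langle Y\rangle_n$. Then $C_n$ is the fixed space of $\tau(yw)=q^{|y|}wy$. On the rotations of a word whose primitive period has weight $d$, the map $\tau$ is a weighted cyclic permutation, and the product of its weights is $q^d$. This span contributes one fixed line if $q^d=1$, and nothing otherwise. A nonzero fixed vector involves every rotation.

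For 2, the $z_y$ lie in $k\langle Y\rangle$ and are primitive for its standard coproduct. By Friedrichs' theorem they are Lie polynomials. On the free Lie algebra, the map $(z_y)\mapsto\sum_y[y,z_y]$ is onto in degree $n+1$. ∎

**Proof of Theorem B(2).** Suppose that $\ell\mid n$ and that $U$ is free through degree $n+1$. Lemmas 5 and 6 give
$$rL_n\le\sum_{y\in Y}L_{n+1-|y|}-L_{n+1}.$$
For $r\ge2$ this says $L_{n+1}\le0$, which is false.

For $r=1$ it says $L_{n+1}\le L_{n-1}$. We show that this is false for $n\ge4$. In the free Lie algebra, $(\operatorname{ad}a)^2$ is injective in degrees at least two and preserves the number of $b$'s. Put
$$y_i=(\operatorname{ad}a)^ib.$$
By Lazard elimination, the part of degree $m\ge3$ containing exactly two $b$'s has basis $[y_i,y_j]$ with $i<j$ and $i+j=m-4$. Its dimension is $\lfloor(m-3)/2\rfloor$, which increases strictly from $m=n-1$ to $m=n+1$. Hence $L_{n+1}>L_{n-1}$.

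We have proved:
$$U\text{ is not free through degree }n+1\text{ if }\ell\mid n\text{ and }(n\ge4\text{ or }r\ge2). \tag{9}$$
Together with (7), this proves the assertions about $H^2$. The group $H^2(k,A)$ does not depend on the grading, and it vanishes for cofree coalgebras. ∎

## 6. Proof of Theorem A

Let $P=\mathrm{Com}$. By the Milnor–Moore theorem, $U=U(\mathfrak g)$.

### Equal orders give isomorphic algebras

For $\ell=\infty$ this is Theorem B(1). For $\ell=1$, equations (3) and (4) show by induction on degree that $\mathfrak g$ is abelian. It is then determined by its graded dimensions.

Let $q,q'$ have the same order $\ell$, with $2\le\ell<\infty$. Let $\mathfrak g$ be the Lie algebra for $(1,q)$, and put $\mathfrak h=\bigoplus_{\ell\mid n}\mathfrak g_n$. For $t\in\{q,q'\}$, let $M_t$ be the space $U$ with the $\mathfrak g$-action $x\cdot m=xm-t^{|x|}mx$.

The algebra $\mathfrak h$ acts on $U(\mathfrak h)\subset M_t$ by ordinary commutators. This gives a module map
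$$U\otimes_{U(\mathfrak h)}U(\mathfrak h)^{\mathrm{ad}}\longrightarrow M_t. \tag{10}$$
For homogeneous $v_1,\dots,v_s\in\mathfrak g$ of degrees not divisible by $\ell$, it sends $v_1\cdots v_s\otimes u$ to
$$\prod_i(1-t^{|v_i|})\,v_1\cdots v_su+\text{terms of lower PBW degree}.$$
By the Poincaré–Birkhoff–Witt (PBW) theorem, (10) is bijective. Its source does not depend on $t$, so there is a graded module isomorphism $\Psi:M_q\to M_{q'}$.

By (3), each map
$$x\longmapsto\begin{pmatrix}x&\Psi D_jx\\0&(q')^{|x|}x\end{pmatrix}$$
is a Lie homomorphism from $\mathfrak g$ to matrices over $U$. Extend it to $U(\mathfrak g)$. The upper right entries are derivations of degree $-1$ for the parameters $(1,q')$, and they are jointly injective on $\mathfrak g$. Lemmas 1 and 2 give $H_{1,q}\cong H_{1,q'}$.

### Different orders give non-isomorphic algebras

By (7) and (9), the degree of the first relation of $U$ separates all orders when $r\ge2$. When $r=1$, it separates all orders at least 4, including $\infty$. It remains to treat $r=1$ and $\ell\le3$.

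Let $\chi:U\to k$ be the character with $\chi(a)=1$ and $\chi(\mathfrak g_{\ge2})=0$. By (3),
$$\chi D[a,x]=(1-q)\chi Dx\quad(x\in\mathfrak g_{\ge2}),\qquad\text{so}\qquad\chi Dy_i=(1-q)^i. \tag{11}$$
Thus $\mathfrak g$ is abelian only for $\ell=1$.

By (9), order 2 has a relation by degree 5, and order 3 has one by degree 7. So only the following pairs of orders remain:
$$(2,4),\quad(3,2),\quad(3,4),\quad(3,5),\quad(3,6).$$

The lines $\mathfrak g_1=ka$ and $\mathfrak g_2=kb$ are canonical. Therefore $\dim S_n$ and the subspaces
$$K_m=\{z'\in\mathfrak g_m:[b,z']\in[a,\mathfrak g]\}$$
are invariants. By (8),
$$\text{if }\ell\mid m+1,\text{ then }\quad z'\in K_m\iff b\cdot Dz'\in a\cdot U. \tag{12}$$
Define $e_m\in\mathfrak g_m$ by $De_m=a^{m-1}$. The fixed vector of $\tau$ belonging to the necklace $a^{m-1}b$ shows that $e_m\in K_m$ whenever $\ell\mid m+1$.

We will use one consequence of PBW, valid for every positively graded Lie algebra.

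**(P)** Let $x\neq0$ be a homogeneous Lie element with $q^{|x|}\ne1$. Then $m\mapsto x\cdot m$ raises PBW degree by exactly one. So if $m$ has positive weight and $x\cdot m$ lies in the Lie algebra, then $m=0$.

**Orders 2 and 4.** We have $Dy_1=(1-q)a^2-(1-q^2)b$. For order 2 this gives $y_1=2e_3\in K_3$. For order 4, the character with $a\mapsto0$, $b\mapsto1$ and $\mathfrak g_{\ge3}\mapsto0$ kills $a\cdot U$ and takes the value $-4$ on $b\cdot Dy_1$. Hence $y_1\notin K_3$ by (12).

**Orders 3 and 6.** For order 6, (7) and Lemmas 5 and 6 give $\dim S_6=L_6=2$.

For order 3, the necklaces $a^4b$, $a^2b^2$ and $abab$ give three elements of $C_6$. Their $b$-components are, up to nonzero scalars, $a^4$, a nonzero combination of $a^2b$ and $ba^2$, and $aba$. By (11), the elements $a,b,y_1,y_2$ are nonzero, so PBW shows that $k\langle a,b\rangle_4\to U_4$ is injective. The three components are therefore independent, and $\dim S_6\ge3$.

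**A reduction for order 3.** Let $q$ have order 3, and let $z'\in K_{n-1}$ with $n\in\{4,5\}$. Applying $D$ to $[a,z]+[b,z']=0$ gives
$$a\cdot Dz+b\cdot Dz'=(1-q^n)z+z'\cdot a. \tag{13}$$
Pass to $U(\mathfrak g/(a))$, where $b\ne0$. Property (P) shows that
$$Dz'\in UaU. \tag{14}$$

**Order 3 against orders 2 and 4.** For orders 2 and 4 we have $e_3\in K_3$. We show that $K_3=0$ for order 3. By (14), it suffices to exclude $z'=e_3$.

Modulo $a\cdot\operatorname{span}(ab,ba)$ we have $aba\equiv q\,ba^2$ and $a^2b\equiv q^2ba^2$. Hence $b\cdot a^2\equiv(1-q)ba^2$ and $y_2\equiv(1-q)^2ba^2$. It follows that
$$b\cdot a^2=a\cdot m_0+\frac{y_2}{1-q}\qquad\text{for some }m_0\in\operatorname{span}(ab,ba).$$
Equation (13) becomes
$$a\cdot(Dz+m_0)=(1-q)z-[a,e_3]-\frac{y_2}{1-q}.$$
By (P), $Dz=-m_0$ and the right side vanishes. Apply $\chi D$ to the right side. Since $\chi(m_0)=0$, equation (11) gives $2(1-q)=0$, a contradiction.

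**Orders 3 and 5.** For order 5 we have $e_4\in K_4$, and we claim $e_4\notin[a,\mathfrak g_3]$. If $e_4=[a,x]$, then
$$a\cdot\Bigl(Dx-\frac{a^2}{1-q}\Bigr)=(1-q^3)x.$$
Property (P) forces $x=0$, which is impossible.

For order 3 we show instead that $K_4\subset[a,\mathfrak g_3]$. Let $z'\in K_4$. By (14),
$$Dz'=\alpha a^3+\beta ab+\gamma ba.$$
Divide $\mathfrak g$ by $\mathfrak g_{\ge4}$ and by a complement of $ky_1$ in $\mathfrak g_3$. The quotient is the Heisenberg algebra on $a,b$, and $z,z'$ map to zero.

Its enveloping algebra is bigraded. The component with one $a$ and two $b$'s has basis $ab^2,b^2a$, and $2bab=ab^2+b^2a$. In this component, (13) reads
$$\mu\,(a\cdot b^2)+\beta\,(b\cdot ab)+\gamma\,(b\cdot ba)=0$$
for some scalar $\mu$. Apply the functional $ab^2\mapsto q$, $b^2a\mapsto1$. It kills $a\cdot b^2$ and yields
$$\beta(q-1)+\gamma(1-q^2)=0.$$
Since $1+q+q^2=0$, this means $\gamma=-q\beta$. Therefore $Dz'\in a\cdot U_2$. Because $q^3=1$, equations (3) and (4) give $a\cdot U_2=D[a,\mathfrak g_3]$. Hence $z'\in[a,\mathfrak g_3]$.

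All five pairs are separated, and Theorem A is proved. ∎

## 7. What is not settled here

Theorem A distinguishes two finite orders only up to graded isomorphism. For operads other than $\mathrm{Com}$, I do not determine whether two primitive roots of the same order give isomorphic algebras. The full Hochschild cohomology at roots of unity is also not computed.
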